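# Ordered Change Actions: The Limits of Incremental Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Change actions describe incremental computation as differentiation. They give every Datalog program a derivative, but that derivative is again recursive. We ask when caching can remove the recursion, for caches on which insertions act by monotone, inflationary maps. We prove that any such cache of polynomial size can be replaced by a canonical one, analogous to a Taylor jet. This turns static circuit lower bounds into unconditional lower bounds on derivatives, whatever the arity or contents of the cache. We derive three consequences in this model. A finite constraint language has a non-recursive derivative exactly when its core has a near-unanimity polymorphism. Horn deduction needs polynomially many rounds of positive rules for a single insertion, even with a cache of size $2^{n^\delta}$. Finally, a Datalog query has a non-recursive derivative after composition with one fixed conjunctive view exactly when it is bounded.

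## 1. Introduction

An incremental program keeps the value of a function up to date as its argument changes. It is worth having only if an update is cheaper than a fresh evaluation. Cai et al. [CGRO14] proposed to treat such programs as derivatives. Alvarez-Picallo and Ong [AO19] developed this idea into a general theory of differentiation on *change actions*, which, with Eyers-Taylor and Peyton Jones, they had applied to Datalog [AEPO19]. The theory shows that derivatives exist and compose, but it does not say what they must cost. In particular, the derivative of a fixpoint in [AEPO19] is another fixpoint. Can this be avoided?

Sometimes it can. If we store the reflexive transitive closure $P$ of a graph, then inserting an edge $(u,v)$ calls for one application of the rule $P(x,y)\leftarrow P(x,u),P(v,y)$. Dong, Su and Topor [DST95] extended this to all regular chain programs by storing auxiliary relations. The freedom to choose what is stored makes negative results difficult, since a lower bound must defeat every possible cache.

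We prove such bounds for *ordered* change actions, in which an insertion moves the cache upwards and does so monotonically. This is how caches behave when they are maintained by Datalog rules. The cache may have any arity and any initial content, and may depend on the order of insertions. Updates may be non-uniform and may use negation internally. We measure an update by its circuit depth, which corresponds to the number of rounds of first-order rules it executes.

Our main tool is the *jet theorem* (Theorem 3.2). The $r$-jet of a constraint system records which assignments to $r$ variables extend to a solution. We show that an ordered cache of size $n^k$ can be replaced by a simple function of the $O(k)$-jet, leaving its update procedure unchanged. If an instance has an uninformative jet, the update procedure must therefore solve it without help.

First, we find that two textbook Datalog programs have expensive derivatives. For reachability along edges with enabled tags, positive rules need $\Theta(\log n)$ rounds per insertion, as many as recomputation (Theorem 4.2). For Horn deduction they need $n^{\Omega(1)}$ rounds (Theorem 4.3).

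Secondly, we classify all constraint satisfaction problems over finite templates (Theorem 5.1). If the core of the template has a near-unanimity polymorphism, quantifier-free rules suffice. Otherwise every ordered cache of polynomial size needs depth $\Omega(\log n/\log\log n)$.

Thirdly, we show that the chain rule cannot be made to preserve non-recursive derivatives. There is a conjunctive view $\mathrm{Sel}$ such that, for every Boolean Datalog query $Q$, the composite $Q\circ\mathrm{Sel}$ has a non-recursive derivative if and only if $Q$ itself needs no recursion (Theorem 6.1).

**Outline.** Section 2 defines caches and their cost. Section 3 presents the jet theorem and uses it to eliminate caches. Section 4 treats the two examples, Section 5 the classification, and Section 6 the chain rule. The longer proofs are in the appendices.

## 2. Ordered change actions

Signatures are finite and relational, with positive arities. A *database*, or finite structure, on a nonempty finite set $I$ is a set of facts $R(\bar x)$ with arguments in $I$. A homomorphism is a map of underlying sets that sends facts to facts. We write $eD$ for the image of $D$ under a map $e$. For a map $a:I\to T$ into a structure, $a^{-1}T$ is the largest database on $I$ for which $a$ is a homomorphism.

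A *query* is a function $Q$ from databases to $\{0,1\}$ such that $Q(D)\le Q(D')$ whenever there is a homomorphism $D\to D'$. Every Boolean Datalog program (without constants, negation or inequality) defines a query.

### 2.1. Caches

A change action $B=(|B|,\Delta B,\oplus,+,0)$ consists of a monoid $(\Delta B,+,0)$ acting on a set $|B|$ [AO19]. It is *ordered* if $|B|$ and $\Delta B$ are posets and $\oplus$ and $+$ are monotone [AEPO19].

Our changes are sequences of insertions. Let $\Delta_n$ be the free monoid on the facts over $[n]=\{1,\dots,n\}$, with the subsequence order. An action of $\Delta_n$ is ordered exactly when, for each fact $\varphi$, the map $b\mapsto b\oplus\varphi$ is monotone and inflationary ($b\le b\oplus\varphi$).

**Definition 2.1.** A *cache* for $Q$ on $[n]$ consists of

1. an ordered action of $\Delta_n$ on a product $|B|$ of finite chains, called *cells*, each with at least two elements;
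2. an initial state $b_0\in|B|$;
3. a monotone read-out map $\rho:|B|\to\{0,1\}$,

such that $\rho(b_0\oplus w)=Q(D)$ whenever $w$ lists the facts of $D$ without repetition.

A cache is a derivative in cache-transfer style [GRS19]: it computes the change from the stored value alone.

**Lemma 2.2.** *Let $F(w)=b_0\oplus w$. Put $\partial F(w,0)=\bot$, and $\partial F(w,\delta)=F(w)\oplus\delta$ for $\delta\ne0$. Then $\partial F$ is a regular derivative of $F$, as a map between the monoidal change actions on $\Delta_n$ and $(|B|,\vee,\bot)$.*

*Proof.* We need $F(w+\delta)=F(w)\vee\partial F(w,\delta)$ and $\partial F(w,\delta+\delta')=\partial F(w,\delta)\vee\partial F(w+\delta,\delta')$. Both follow from $F(w)\le F(w+\delta)\le F(w+\delta+\delta')$. ∎

### 2.2. The cost of a derivative

Circuits have NOT gates, and AND and OR gates of unbounded fan-in. A circuit without NOT gates is *monotone*.

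**Definition 2.3.** Fix an injective binary code of fixed length for each cell. A cache has *size $S$* and *depth $d$* if a state occupies at most $S$ bits, and $\rho$ and every map $b\mapsto b\oplus\varphi$ have circuits with at most $S$ gates and depth at most $d$. It is *positive* if all cells are $\{0<1\}$ and these circuits are monotone.

A query has a *non-recursive derivative* if it has caches of size $n^{O(1)}$ and depth $O(1)$.

**Example 2.4.**

1. Store finitely many relations, initialised arbitrarily, and update them by rules $P\leftarrow P\cup\psi_P$. Here $\psi_P$ is first-order and positive in the stored relations, and may mention the inserted fact and any built-in relations. Running these rules for $d$ rounds gives a positive cache of polynomial size and depth $O(d)$. The non-recursive Datalog update programs of [DST95] are of this form.
2. Store the distances in a graph, with each cell ordered by decreasing distance. The usual update by minimum and addition gives a cache of constant depth.

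**Remark 2.5.** The two conditions on insertions restrict a program only when imposed together. Any program becomes monotone if each bit is stored with its complement, and any program becomes inflationary if it keeps all its past states. Dropping either condition therefore gives the unrestricted, non-uniform, insertion-only version of the model of Patnaik and Immerman [PI97].

## 3. Jets: the canonical cache

*Assumption.* In this section $T$ is a finite structure, $n$ is sufficiently large in terms of $|T|$, $S\le2^{n^{1/8}}$, and $I$ is a set with $|I|\le n^{1/4}$. We put
$$r=\left\lceil \frac{5\ln(2S)}{\ln n}\right\rceil .$$
If $S=n^k$ for an integer $k$, then $r=5k+1$.

### 3.1. The jet theorem

**Definition 3.1.** For a database $A$ on $I$ and $K\subseteq I$, let $\mathrm{Hom}_K(A)$ be the set of maps $K\to T$ that extend to a homomorphism $A\to T$. The *$r$-jet* of $A$ is the family $(\mathrm{Hom}_K(A))_{|K|\le r}$.

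The jet plays the part of the first $r$ derivatives. It tells us which ways of fixing $r$ elements would make $A$ unsatisfiable.

Let $P=\lfloor n^{3/4}\rfloor$ and identify $I\times[P]$ with a subset of $[n]$. A *placement* is a map $e:I\to I\times[P]$ of the form $e(i)=(i,e_i)$.

**Theorem 3.2 (Jet theorem).** *Let $h$ be any monotone map from databases on $[n]$ to a product of at most $S$ finite chains. There are states $c_{e,\sigma}$, indexed by placements $e$ and maps $\sigma:K\to T$ with $K\subseteq I$ and $|K|\le r$, with the following properties.*

1. *For every database $A$ on $I$, at least half of all placements $e$ satisfy*
$$h(eA)\ \le\ \bigvee_{|K|\le r}\ \bigwedge_{\sigma\in\mathrm{Hom}_K(A)}c_{e,\sigma}.$$
2. *For every placement $e$ and map $s:I\to T$, there is $a:[n]\to T$ such that $a\circ e=s$ and*
$$\bigvee_{|K|\le r}c_{e,s|_K}\ \le\ h(a^{-1}T).$$

*Proof.* See Appendix A. ∎

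The right-hand side of (1) depends only on the jet of $A$. By (1), it holds at least as much as the true cache. By (2), whenever $s$ is a solution of $A$, it holds no more than the cache of some database with a solution extending $s$. A monotone update procedure can therefore use it in place of the true cache.

### 3.2. Eliminating the cache

Suppose now that $Q(T)=0$. We consider instances whose jets reveal only local information until a few final facts $\gamma$ are inserted.

**Definition 3.3.** An *$r$-masked encoding* of $f:\{0,1\}^N\to\{0,1\}$ consists of databases $A_z$ ($z\in\{0,1\}^N$) and $\gamma$ on $I$, and a partial map $\mathrm{own}:I\rightharpoonup[N]$, satisfying:

- **(M1)** If $f(z)=1$, then $Q(A_z\cup\gamma)=1$.
- **(M2)** If $f(z)=0$, there is a homomorphism $s:A_z\cup\gamma\to T$ such that $s|_K\in\mathrm{Hom}_K(A_{z'})$ whenever $|K|\le r$ and $z'$ agrees with $z$ on $\mathrm{own}(K)$.

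It is *monotone* if $z\le z'$ implies $A_z\subseteq A_{z'}$.

**Theorem 3.4 (Cache elimination).** *Suppose $Q$ has a cache on $[n]$ of size $S$ and depth $d$, and $f$ has an $r$-masked encoding. Then $f$ has a circuit of*
$$\text{depth }(|\gamma|+1)\,d+O(1)\qquad\text{and size }O\big((|\gamma|+1)\,S\,(2N+1)^{r+1}\big),$$
*with absolute implied constants. If the cache is positive and the encoding is monotone, the circuit is monotone.*

*Proof.* Fix an order on facts, and use it to read databases as words. Let $\Gamma$ be the union of $e\gamma$ over all placements $e$. The map $h(D)=b_0\oplus(D\setminus\Gamma)$ is monotone, and
$$\rho(h(D)\oplus e\gamma)=Q\big((D\setminus\Gamma)\cup e\gamma\big).\tag{$*$}$$
Projecting to $I$ shows that $eA\cap\Gamma\subseteq e\gamma$. So for $D=eA$, the right-hand side of $(*)$ is $Q(A\cup\gamma)$.

Apply Theorem 3.2 to $h$. Let $\Sigma_K(z)$ be the intersection of the sets $\mathrm{Hom}_K(A_{z'})$ over all $z'$ that agree with $z$ on $\mathrm{own}(K)$. Define
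$$b_e(z)=\bigvee_{|K|\le r}\ \bigwedge_{\sigma\in\Sigma_K(z)}c_{e,\sigma},\qquad f_e(z)=\rho(b_e(z)\oplus e\gamma).$$

Suppose $f(z)=1$. Since $\Sigma_K(z)\subseteq\mathrm{Hom}_K(A_z)$, part (1) gives $h(eA_z)\le b_e(z)$ for at least half of the placements. For these, $f_e(z)=1$ by monotonicity, $(*)$ and (M1).

Suppose $f(z)=0$. Take $s$ from (M2), so that $s|_K\in\Sigma_K(z)$ for every $K$. For any $e$, part (2) gives $a$ with $a\circ e=s$ and $b_e(z)\le h(a^{-1}T)$. As $s$ is a homomorphism on $\gamma$, we have $e\gamma\subseteq a^{-1}T$. Hence $(*)$ gives $f_e(z)\le Q(a^{-1}T)\le Q(T)=0$.

Choose $N+1$ placements independently at random. The disjunction of the corresponding $f_e$ differs from $f$ with probability at most $2^N2^{-(N+1)}<1$. So for some choice it equals $f$.

It remains to compute $b_e(z)$. Each term of the join depends on at most $r$ bits of $z$. There are at most $M=(2N+1)^r$ conjunctions $C$ of at most $r$ literals, including the empty one. We can therefore choose states $u_C$ such that $b_e(z)=\bigvee\{u_C:C(z)=1\}$. For each cell, sort the conjunctions by the value of $u_C$ in that cell, and output the code belonging to the last true one. This takes constant depth and $O(SM)$ gates. Following it with $|\gamma|$ insertion circuits and the read-out gives the stated bounds.

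For a monotone encoding, $\Sigma_K(z)$ shrinks as $z$ grows, so each term of the join is monotone in $z$. With Boolean cells, every bit of $b_e(z)$ is then a disjunction of conjunctions of at most $r$ unnegated variables. ∎

## 4. Examples of programs with expensive derivatives

We use three classical lower bounds.

- **(L1)** For a fixed prime $p$, polynomial-size circuits deciding whether $p$ divides $z_1+\dots+z_N$ have depth $\Omega(\log N/\log\log N)$ [Hås86, Smo87]. The same holds for undirected two-terminal connectivity, of which parity is a projection.
- **(L2)** Monotone circuits of fan-in two for undirected two-terminal connectivity on $v$ vertices have depth $\Omega(\log^2v)$ [KW90].
- **(L3)** For some $0<\varepsilon\le1$, there are functions of $N$ variables with polynomial-size monotone circuits whose monotone circuits of fan-in two all have depth $\Omega(N^\varepsilon)$ [RM99].

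### 4.1. Tagged reachability

The following construction is also used in Sections 5 and 6. Let $G$ be a multigraph with edges $1,\dots,N$, a source and a target. Put $\mathrm{conn}_G(z)=1$ if the edges with $z_i=1$ connect the two terminals.

Let $t=r+1$ and introduce *switches* $g_1,\dots,g_t$. The *guarded graph* of $G$ replaces edge $i$ by a path $y_{i,0},\dots,y_{i,t+1}$ between its endpoints. Call $y_{i,j}y_{i,j+1}$ *link $j$* of this path. Link $0$ is present exactly when $z_i=1$. For $j\ge1$, link $j$ is always present and is *guarded* by $g_j$.

A *$z$-colouring* assigns a side (left or right) to each vertex and a position (on or off) to each switch. The source must be left and the target right. The ends of a present link must lie on the same side, unless the link is guarded by a switch that is off.

**Lemma 4.1.** *If $\mathrm{conn}_G(z)=0$, there is a $z$-colouring $\chi$ with all switches on and the following property. Let $X$ be a set of edges, $Y$ a set of at most $r$ switches, and let $z'$ agree with $z$ on $X$. Then some $z'$-colouring agrees with $\chi$ on the vertices of $G$, on the paths of the edges in $X$, and on $Y$.*

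*Proof.* Put a vertex of $G$ on the left exactly when $z$ connects it to the source. Give the inner vertices of path $i$ the side of $y_{i,t+1}$. This defines $\chi$.

Given $X$ and $Y$, turn off a switch $g_j\notin Y$. For each $i\notin X$, move $y_{i,1},\dots,y_{i,j}$ to the side of $y_{i,0}$. On such a path only link $j$ can join different sides, whatever $z'_i$ is. The paths in $X$ are unchanged. ∎

*Tagged reachability* is the program
$$\begin{aligned}
\mathit{Reach}(x)&\leftarrow\mathit{Source}(x)\\
\mathit{Reach}(y)&\leftarrow\mathit{Reach}(x),\ \mathit{Edge}(x,y,g),\ \mathit{On}(g)\\
\mathit{Goal}&\leftarrow\mathit{Reach}(x),\ \mathit{Target}(x).
\end{aligned}$$

**Theorem 4.2.** *Polynomial-size caches for tagged reachability have depth $\Omega(\log n/\log\log n)$. For positive caches of polynomial size, the optimal depth is $\Theta(\log n)$.*

*Proof.* Let $T=\{0,1\}$, with $\mathit{Source}=\mathit{On}=\{1\}$, $\mathit{Target}=\{0\}$, and $\mathit{Edge}(x,y,g)$ true when $g=0$ or $x=y$. The query is false on $T$.

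Let $G$ be the complete graph on $v=\lfloor n^{1/9}\rfloor$ vertices. Let $I$ consist of the vertices of its guarded graph, the switches, and one more element $g_0$. Since $r$ is constant, $|I|=O(v^2)\le n^{1/4}$ for large $n$.

The database $A_z$ marks the two terminals, contains $\mathit{On}(g_0)$, and contains every present link $j$ as an edge with tag $g_j$, in both directions. Put $\gamma=\{\mathit{On}(g_j):1\le j\le t\}$, and let $\mathrm{own}$ send the inner vertices of path $i$ to $i$.

Condition (M1) is clear. A $z$-colouring gives a homomorphism $A_z\to T$, in which left, on and $g_0$ go to $1$, and right and off go to $0$. So Lemma 4.1 gives (M2).

By Theorem 3.4, connectivity has polynomial-size circuits of depth $O(d+1)$, and (L1) gives the first claim. For a positive cache these circuits are monotone. Reducing their fan-in to two multiplies the depth by $O(\log n)$, so (L2) gives $d=\Omega(\log n)$.

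For the upper bound, store only the database and recompute by repeated squaring. ∎

### 4.2. Horn deduction

*Horn deduction* is the program
$$\begin{aligned}
\mathit{True}(x)&\leftarrow\mathit{Axiom}(x)\\
\mathit{True}(u)&\leftarrow\mathit{Rule}(x,y,u),\ \mathit{True}(x),\ \mathit{True}(y)\\
\mathit{Goal}&\leftarrow\mathit{True}(x),\ \mathit{Target}(x).
\end{aligned}$$

**Theorem 4.3.** *There is $\delta>0$ such that, for all large $n$, Horn deduction has no positive cache of size $2^{n^\delta}$ and depth $n^\delta$. If it has caches of polynomial size and polylogarithmic depth, positive or not, then $\mathsf P$ is contained in non-uniform $\mathsf{NC}$.*

*Proof.* Let $T=\{0,1\}$, with $\mathit{Axiom}=\{1\}$, $\mathit{Target}=\{0\}$, and $\mathit{Rule}(x,y,u)$ true when $x\wedge y\le u$. The query is false on $T$.

Take a monotone circuit of fan-in two computing $f$, and let $t=r+1$. Let $I$ consist of its gates, switches $g_1,\dots,g_t$, and elements $y_{i,0},\dots,y_{i,t}$ for each $i\in[N]$, where $y_{i,t}$ is the $i$-th input gate. The database $A_z$ contains

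- $\mathit{Rule}(x,y,u)$ for each gate $u=x\wedge y$;
- $\mathit{Rule}(x,x,u)$ and $\mathit{Rule}(y,y,u)$ for each gate $u=x\vee y$;
- $\mathit{Rule}(y_{i,j-1},g_j,y_{i,j})$ for all $i$ and $1\le j\le t$;
- $\mathit{Target}$ of the output gate, and $\mathit{Axiom}(y_{i,0})$ whenever $z_i=1$.

Put $\gamma=\{\mathit{Axiom}(g_j):1\le j\le t\}$ and $\mathrm{own}(y_{i,j})=i$. Then (M1) holds.

If $f(z)=0$, let $s$ send the switches to $1$, each $y_{i,j}$ to $z_i$, and each gate to its value. Given $K$, choose $g_j\notin K$ and change its value to $0$. For each $i\notin\mathrm{own}(K)$, change $y_{i,0},\dots,y_{i,j-1}$ to $1$. The result agrees with $s$ on $K$. It is a homomorphism on $A_{z'}$ for every $z'$ that agrees with $z$ on $\mathrm{own}(K)$. So we have a monotone $r$-masked encoding.

Take $f$ from (L3), with circuits of at most $N^k$ gates, where $k\ge2$. Put $N=\lfloor n^{1/(5k)}\rfloor$ and $\delta=\varepsilon/(20k)$. For $S=2^{n^\delta}$ we have $t=O(n^\delta)$, so $|I|=O(N^k)\le n^{1/4}$. By Theorem 3.4, a positive cache of depth $n^\delta$ would give a monotone circuit for $f$ of depth $O(n^{2\delta})$ and size $2^{O(n^\delta\log n)}$. With fan-in two its depth becomes $O(n^{3\delta}\log n)=o(N^\varepsilon)$, contradicting (L3).

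For the second claim, every function in $\mathsf P$ is computed by a polynomial-size monotone circuit applied to the input bits and their negations. Apply Theorem 3.4 to the encoding of this circuit, with $r$ constant. ∎

## 5. Derivatives of constraint satisfaction problems

A finite structure $T$ defines a query $Q_T$, true on $D$ when there is no homomorphism $D\to T$. We may assume that $T$ is a *core*, meaning that all its endomorphisms are automorphisms, since every finite structure is homomorphically equivalent to one.

A *polymorphism* is a homomorphism $\nu:T^m\to T$. It is a *near-unanimity* polymorphism if $m\ge3$ and $\nu$ returns $x$ whenever at least $m-1$ of its arguments equal $x$.

**Theorem 5.1 (Dichotomy).** *Let $T$ be a finite core.*

1. *If $T$ has a near-unanimity polymorphism, then $Q_T$ has a non-recursive derivative, given by positive quantifier-free rules.*
2. *Otherwise, polynomial-size caches for $Q_T$ have depth $\Omega(\log n/\log\log n)$.*

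*Proof.* For (1), let the polymorphism have arity $k+1$. We store the complement of the $k$-jet. For $\bar x\in[n]^k$ and $\bar u\in T^k$, the bit $\mathit{No}(\bar x,\bar u)$ says that no homomorphism from the current database sends $\bar x$ to $\bar u$. Initially it is true exactly when $x_i=x_j$ and $u_i\ne u_j$ for some $i,j$. On insertion of $R(\bar y)$, set
$$\mathit{No}(\bar x,\bar u)\ \leftarrow\ \mathit{No}(\bar x,\bar u)\ \vee\bigwedge_{\bar v\in R^T}\ \bigvee_J\ \mathit{No}\big((\bar x\bar y)_J,(\bar u\bar v)_J\big),$$
where $J$ ranges over $k$-tuples of positions.

The images of $\bar x\bar y$ under homomorphisms from the old database form a relation preserved by the polymorphism. By the Baker–Pixley theorem [BP75], a tuple lies in such a relation exactly when all its $k$-ary projections lie in the corresponding projections of the relation. So the rule is correct. The read-out is the conjunction of $\mathit{No}((1,\dots,1),(u,\dots,u))$ over $u\in T$.

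For (2), see Appendix B. ∎

Thus 2-SAT and 2-colouring have non-recursive derivatives, while Horn clauses and linear equations do not. The condition in the theorem is decidable [Bar13]. The theorem also shows that a clever choice of cache is never needed here: if any cache gives a non-recursive derivative, then a jet of some fixed order does.

## 6. The chain rule and bounded programs

Given a signature, form a new one with a unary symbol $\mathit{On}$ and, for each symbol $R$, a symbol $R'$ with one more argument. Let $\mathrm{Sel}$ be the conjunctive view
$$R(\bar x)\leftarrow R'(\bar x,g),\ \mathit{On}(g).$$
This view is maintained by non-recursive rules. If $Q$ is too, the chain rule gives a derivative of $Q\circ\mathrm{Sel}$. But one insertion can make many facts visible, and the chain rule passes all of them to the derivative of $Q$. One might hope that a better cache would avoid this cost.

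Call a Datalog query *bounded* if it is equivalent to a finite union of conjunctive queries.

**Theorem 6.1.** *Let $Q$ be a Boolean Datalog query. Then $Q\circ\mathrm{Sel}$ has a non-recursive derivative if and only if $Q$ is bounded.*

*Proof.* If $Q$ is bounded then so is $Q\circ\mathrm{Sel}$, and it suffices to store the database. For the converse, see Appendix C. ∎

**Corollary 6.2.** *Suppose a class of Datalog queries contains the conjunctive views and is closed under composition. If all its Boolean members have non-recursive derivatives, then they are all bounded.*

## 7. Related work, future directions and conclusions

Our framework comes from the work on change actions [AEPO19, AO19], which gives constructions of derivatives; the present paper gives limits on their cost. Caching higher derivatives is the basis of Koch's method for non-recursive queries [Koc10], and towers of derivatives are central to [AO19]. The jet theorem can be read as a completeness result for this idea among ordered caches.

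Non-recursive maintenance was introduced by Dong, Su and Topor [DST95] and by Patnaik and Immerman [PI97]. Earlier lower bounds restrict the arity of the auxiliary relations [DS98], forbid quantifiers [GMS12], or restrict the initialisation [GS12]. In particular, Gelade, Marquardt and Schwentick [GMS12] show that alternating reachability, a form of Horn deduction, has no quantifier-free update rules. We lift all three restrictions and require instead that the action be ordered, so the results are incomparable. The view $\mathrm{Sel}$ is related to the definable insertions of [SVZ17].

The jet theorem descends from Razborov's method of approximations [Raz85]. Its combinatorial ingredients are known: Rossman's robust sunflowers, obtained from Janson's inequality [Ros14], and spread families [ALWZ21, KZ24]. Here we approximate only the cache and leave the circuit that reads it intact. This is why that circuit may contain negations. Related models with free auxiliary functions are studied in [AS09, KO17].

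The algorithm in Theorem 5.1(1) is a direct use of the known connection between near-unanimity and local consistency [BP75, FV98]. The converse rests on Barto's theorem [Bar13]. Its use of non-modularity follows the pentagon constructions of Bova, Chen and Valeriote [BCV13].

Theorem 6.1 is an incremental counterpart of the theorem of Ajtai and Gurevich that first-order Datalog queries are bounded [AG94]. Rossman [Ros17] earlier derived preservation theorems from circuit lower bounds. The last step of our proof uses the splitter strategy of Grohe, Kreutzer and Siebertz [GKS17].

Our bounds concern the worst case, and they do not apply to unordered caches. Whether Horn deduction has first-order update rules in the unrestricted model remains open. So does the classification of arbitrary Datalog programs without the view $\mathrm{Sel}$, for which the same-generation query is a natural first case.

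Among ordered change actions, the derivative of a fixpoint must in general remain recursive. For constraint satisfaction the exceptions are exactly the near-unanimity templates, and for these it is enough to cache finitely many higher derivatives.

## Appendix A. Supplementary materials for Section 3

Put $\kappa=n^{1/2}$. For large $n$ we have
$$(\kappa/P)^r\le n^{-r/5}\le\frac1{2S},\qquad \frac{2|I||T|}{\kappa}\le1,\qquad \exp\Big(-\frac{\kappa}{8|I||T|}\Big)<\frac1S .$$

A nonempty family $\mathcal G$ of placements is *spread with kernel $K$* if its members agree on $K$ and, for every nonempty $J\subseteq I\setminus K$, at most $\kappa^{-|J|}|\mathcal G|$ of them have any given restriction to $J$.

**Lemma A.1.** *A family $\mathcal F$ containing more than a fraction $1/(2S)$ of all placements has a spread subfamily whose kernel has size at most $r$.*

*Proof.* For a partial placement $y$ with domain $K$, let $\mathcal F_y$ be the set of members extending $y$. Choose $y$ with $|K|$ as large as possible subject to $|\mathcal F_y|\ge\kappa^{-|K|}|\mathcal F|$. The empty map qualifies. By maximality, $\mathcal F_y$ is spread with kernel $K$. Moreover
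$$P^{|I|-|K|}\ \ge\ |\mathcal F_y|\ >\ \kappa^{-|K|}(\kappa/P)^rP^{|I|}.$$
So $(\kappa/P)^{|K|}>(\kappa/P)^r$, and $|K|<r$. ∎

**Lemma A.2.** *Let $\mathcal G$ be spread with kernel $K$, let $e\in\mathcal G$, and let $s,s':I\to T$ agree on $K$. Choose $a:[n]\to T$ uniformly subject to $a\circ e=s$. With probability greater than $1-1/S$, some $e'\in\mathcal G$ satisfies $a\circ e'=s'$.*

*Proof.* Let $L=|I\setminus K|$. If $L=0$, take $e'=e$. Otherwise let $\mathcal G'$ consist of the members of $\mathcal G$ that differ from $e$ at every index outside $K$. Then $|\mathcal G'|\ge(1-L/\kappa)|\mathcal G|\ge|\mathcal G|/2$. Hence at most $(2/\kappa)^{|J|}|\mathcal G'|$ members of $\mathcal G'$ have a given restriction to a nonempty $J\subseteq I\setminus K$.

Mark a point $(i,x)\notin e(I)$ if $a(i,x)=s'(i)$. Points are marked independently with probability $p=1/|T|$. Let $X$ count the members $e'\in\mathcal G'$ for which all points of $e'(I\setminus K)$ are marked. Each of them satisfies $a\circ e'=s'$.

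Janson's inequality [JŁR00, Theorem 2.14] gives $\Pr[X=0]\le\exp(-\mu^2/(2\bar\Delta))$. Here $\mu=\mathbb EX=|\mathcal G'|p^L$. The quantity $\bar\Delta$ sums, over ordered pairs of members sharing a point over $I\setminus K$ (equal pairs included), the probability that both are counted. A pair sharing exactly $j$ such points contributes $p^{2L-j}$. Therefore
$$\frac{\bar\Delta}{\mu^2}\le\sum_{j=1}^L\binom Lj\Big(\frac{2|T|}{\kappa}\Big)^j\le \exp\Big(\frac{2L|T|}{\kappa}\Big)-1\le\frac{4L|T|}{\kappa}.$$
So $\Pr[X=0]\le\exp(-\kappa/(8L|T|))<1/S$. ∎

**Proof of Theorem 3.2.** Write $h_j$ for cell $j$ of $h$. For a placement $e$ and a map $s:I\to T$, choose $a$ uniformly subject to $a\circ e=s$. Let $m_{e,s}$ be the state whose cell $j$ is the largest value $v$ such that
$$\Pr\big[h_j(a^{-1}T)<v\big]<1/S.$$
The least value of the cell qualifies, so $m_{e,s}$ is defined. Put
$$c_{e,\sigma}=\bigwedge\{m_{e,s}\ :\ s:I\to T\text{ is a map extending }\sigma\}.$$

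By a union bound over the cells, some $a$ with $a\circ e=s$ satisfies $m_{e,s}\le h(a^{-1}T)$. Since $c_{e,s|_K}\le m_{e,s}$ for all $K$, this proves (2).

For (1), fix $A$. Call $e$ *good for cell $j$* if it belongs to a spread family $\mathcal G$, with kernel of size at most $r$, such that $h_j(e'A)\ge h_j(eA)$ for all $e'\in\mathcal G$.

At most a fraction $1/(2S)$ of the placements are not good for $j$. Otherwise, by Lemma A.1, they would contain a spread family with kernel of size at most $r$, and a member of that family minimising $h_j(eA)$ would be good. Hence at least half of all placements are good for every cell.

Let $e$ be such a placement. Fix $j$, with witnessing family $\mathcal G$ and kernel $K$. Take $\sigma\in\mathrm{Hom}_K(A)$, a homomorphism $s':A\to T$ extending $\sigma$, and any map $s:I\to T$ extending $\sigma$. By Lemma A.2, with probability greater than $1-1/S$ there is $e'\in\mathcal G$ with $a\circ e'=s'$. In that event $e'A\subseteq a^{-1}T$, so
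$$h_j(a^{-1}T)\ge h_j(e'A)\ge h_j(eA).$$
Thus cell $j$ of $m_{e,s}$ is at least $h_j(eA)$. As $s$ and $\sigma$ were arbitrary, the same holds for $\bigwedge_{\sigma\in\mathrm{Hom}_K(A)}c_{e,\sigma}$, where the empty meet is the top state. This proves (1) in every cell. ∎

## Appendix B. Supplementary materials for Section 5

We prove Theorem 5.1(2). Since the caches have polynomial size, $r$ and $t=r+1$ are constants.

### Algebraic preliminaries

Let $\mathbf A$ be the algebra on $T$ whose operations are the idempotent polymorphisms of $T$, and let $\mathcal V$ be the variety it generates. Call a relation *definable* if it has a primitive positive definition from the relations of $T$, equality and constants. We use the following results.

- **(F1)** Every nonempty subuniverse of a finite power of $\mathbf A$ is definable [Gei68].
- **(F2)** If $\mathcal V$ is congruence distributive, then $T$ has a near-unanimity polymorphism [Bar13].
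- **(F3)** Let $\mathbf F$ be free in $\mathcal V$ on $p_0,p_1,p_2,p_3$, and consider the congruences
$$\alpha=\mathrm{Cg}\{(p_0,p_1),(p_2,p_3)\},\quad\beta=\mathrm{Cg}\{(p_0,p_3),(p_1,p_2)\},\quad\theta=\mathrm{Cg}(p_1,p_2)\vee(\alpha\wedge\beta).$$
If $(p_0,p_3)\in\theta$, then $\mathcal V$ is congruence modular [Day69].
- **(F4)** If $\mathcal V$ is not congruence meet-semidistributive, then some nontrivial quotient of a subalgebra of $\mathbf A$ is affine, or has two elements and only projections as operations. This combines [HM88, Theorem 9.10], [Val09, Proposition 3.1] and the classification of idempotent strictly simple algebras [Sze92].

By (F2), $\mathcal V$ is not congruence distributive. A modular lattice that is not distributive contains $M_3$, which is not meet-semidistributive. So $\mathcal V$ either is not congruence modular or is not congruence meet-semidistributive.

### From constraint systems to databases

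Consider a system of definable constraints on variables ranging over a fixed power of $T$, with every variable occurring in some constraint. We build a database $A$ from it. Start with a copy $\{\hat u:u\in T\}$ of $T$. Add an element for each coordinate of each variable, and for each quantified variable in each constraint. Write the relational atoms as facts, with constants referring to the copy of $T$. Finally, identify elements as the equality atoms require.

Call a homomorphism $A\to T$ *normal* if it sends each $\hat u$ to $u$. Normal homomorphisms are exactly the solutions of the system, together with witnesses for the quantifiers. Since $T$ is a core, every homomorphism becomes normal after composition with an automorphism.

To *pin* an element $x$ to $u\in T$, add the facts of $T$ with $u$ replaced by $x$ and every other $v$ by $\hat v$. A normal homomorphism $s$ preserves these facts if and only if $s(x)=u$. Indeed, if it preserves them, then the map sending $u$ to $s(x)$ and fixing everything else is an endomorphism of $T$, hence a bijection. We pin a variable one coordinate at a time, using $O(1)$ facts.

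For each element of $A$ outside the copy of $T$, choose one constraint in which a representative of it occurs. A set $K$ *touches* the constraints chosen for its elements, so it touches at most $|K|$ constraints.

**Lemma B.1.** *Let $s$ be a normal homomorphism. Suppose a second solution agrees with $s$ on the variables of all constraints touched by $K$. Then it extends to a normal homomorphism that agrees with $s$ on $K$.*

*Proof.* Keep the witnesses of $s$ in the touched constraints, and choose any witnesses in the others. ∎

### The non-modular case

Here $(p_0,p_3)\notin\theta$, by (F3). The algebra $\mathbf F$ is a subalgebra of a finite power of $\mathbf A$. So by (F1) the following relation on $\mathbf F$ is definable:
$$W(w,x,y)\iff\exists q,q'.\ \ q\mathrel\theta q'\ \wedge\ q\mathrel\beta w\ \wedge\ q\mathrel\alpha x\ \wedge\ q'\mathrel\alpha y.$$
It is symmetric in $x$ and $y$, because $\theta\le\beta$. It behaves as an equality constraint that can be switched off.

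**Lemma B.2.**

1. *For all $x,y\in\{p_0,p_3\}$, both $W(p_0,x,x)$ and $W(p_1,x,y)$ hold.*
2. *There is no sequence $p_0=x_0,\dots,x_m=p_3$ with $W(p_0,x_{i-1},x_i)$ for all $i$.*

*Proof.* For (1), take $q=q'=x$ in the first case, and suitable $q,q'\in\{p_1,p_2\}$ in the second.

For (2), let $q_i,q'_i$ witness step $i$. All of them lie in the $\beta$-class of $p_0$, which contains $p_3$. The pairs $(p_0,q_1)$, $(q'_i,q_{i+1})$ and $(q'_m,p_3)$ lie in $\alpha$, hence in $\alpha\wedge\beta\le\theta$. Together with $q_i\mathrel\theta q'_i$, this gives $(p_0,p_3)\in\theta$, a contradiction. ∎

Let $G$ be the complete graph on $\lfloor n^{1/9}\rfloor$ vertices. Take as variables the vertices and switches of its guarded graph, and one variable $w_i$ for each edge. The constraints of edge $i$ are
$$W(w_i,y_{i,0},y_{i,1}),\qquad W(g_j,y_{i,j},y_{i,j+1})\quad(1\le j\le t).$$

Obtain $A_z$ from the database of this system by pinning the source to $p_0$, the target to $p_3$, and $w_i$ to $p_0$ whenever $z_i=1$. Let $\gamma$ pin every switch to $p_0$. An element is owned by $i$ if its chosen constraint belongs to edge $i$.

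Lemma B.2(2) gives (M1) for $\mathrm{conn}_G$. By Lemma B.2(1), every $z$-colouring gives a solution respecting the pins of $A_z$. Send left and on to $p_0$, right to $p_3$, and off to $p_1$. Send $w_i$ to $p_0$ if $z_i=1$, and to $p_1$ otherwise.

For (M2), let $s$ be a normal homomorphism obtained from the colouring $\chi$ of Lemma 4.1. Given $K$, apply that lemma with $X=\mathrm{own}(K)$ and with $Y$ the set of switches occurring in touched constraints. Then apply Lemma B.1.

We have $|I|=O(n^{2/9})$ and $|\gamma|=O(1)$. So Theorem 3.4 and (L1) give $d=\Omega(\log n/\log\log n)$.

### The affine case

Suppose that $\mathcal V$ is not congruence meet-semidistributive. Projections and idempotent affine operations preserve the relation $x+y=w$. So (F4) and (F1) give a set $U\subseteq T$ and a surjection $\pi$ from $U$ onto a nontrivial finite abelian group, such that $\pi x+\pi y=\pi w$ is definable. By chaining, a sum of $m$ terms has a definition of size $O(m)$. Fix a section $\iota$ of $\pi$, and a group element $u$ of prime order $p$.

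Let $N=\lfloor n^{1/5}\rfloor$, and let $f(z)=1$ when $p\nmid\sum_iz_i$. Take variables $x_{i,j}$, $w_i$ and $g_j$ for $i\in[N]$ and $j\in[t]$, with one constraint for each row and each column:
$$\sum_j\pi x_{i,j}=\pi w_i,\qquad\sum_i\pi x_{i,j}=\pi g_j.$$
In $A_z$, pin $w_i$ to $\iota(z_iu)$. Let $\gamma$ pin every $g_j$ to $\iota(0)$. An element is owned by $i$ if its chosen constraint is row $i$.

Summing all rows and all columns proves (M1). If $f(z)=0$, put $x_{i,1}=\iota(z_iu)$ and $x_{i,j}=\iota(0)$ for $j>1$. This gives a normal homomorphism $s$ on $A_z\cup\gamma$.

Given $K$ and $z'$ as in (M2), choose an untouched column $j$. In every untouched row $i$, set $w_i=\iota(z'_iu)$ and adjust $x_{i,j}$ to satisfy the row. Then adjust $g_j$ to satisfy column $j$. The result is a solution respecting the pins of $A_{z'}$, and no variable of a touched constraint has changed. So Lemma B.1 gives (M2).

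Again $|I|=O(N)$ and $|\gamma|=O(1)$. Theorem 3.4 and (L1) complete the proof of Theorem 5.1. ∎

## Appendix C. Supplementary materials for Section 6

Two distinct elements of a database are *adjacent* if they occur in a common fact. This defines its Gaifman graph.

Let $Z$ be a set of elements of a database $M$. An *$\ell$-layering outside $Z$* is a map $\lambda$ from the other elements to $\{0,\dots,\ell\}$ under which the levels of adjacent elements differ by at most one. Take the substructures induced on $Z\cup\{\lambda<\ell\}$ (the *left* part) and on $Z\cup\{\lambda>0\}$ (the *right* part). The *cut* $M^\lambda$ is the union of copies of these two parts that share only $Z$.

**Lemma C.1.** *If $Q\circ\mathrm{Sel}$ has a non-recursive derivative, there is $\ell\ge1$ such that $Q(M)=1$ implies $Q(M^\lambda)=1$, for all $M$, $Z$ and $\ell$-layerings $\lambda$ outside $Z$.*

*Proof.* Let the caches have size $n^k$ and depth $d$. Put $r=5k+1$ and $t=r+1$. Consider functions of $N$ variables that have $r$-masked encodings over a fixed $T$, with $|I|=O(N)$ and $|\gamma|=t$. By Theorem 3.4 with $n=N^5$, for large $N$ they have circuits of depth $d'$ and size $N^{k'}$. The constants $d'$ and $k'$ depend only on $d$ and $k$.

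We use [COST16, Theorem 2]. For fixed $u\ge2$, it gives monotone read-once formulas on arbitrarily many variables $N$ whose circuits of depth $d'$ have size $N^{\Omega(u/d')}$. In these formulas, every path from the root to a leaf passes through exactly $d'$ AND gates, each of fan-in $u$. Fix $u$ so large that this bound exceeds $N^{k'}$.

Turn such a formula into a multigraph $G$, reading variables as edges, OR as parallel composition and AND as series composition. The formula computes $\mathrm{conn}_G$. The guarded graph of $G$ has layers $0,\dots,\ell$, where $\ell=u^{d'}(t+1)$. Its links join consecutive layers, and the terminals are the only vertices in layers $0$ and $\ell$. If $\mathrm{conn}_G(z)=1$, some path of present links visits each layer exactly once.

Suppose that $Q(M)=1$ and $Q(M^\lambda)=0$ for an $\ell$-layering $\lambda$. We construct an $r$-masked encoding of $\mathrm{conn}_G$ for the query $Q\circ\mathrm{Sel}$, which contradicts the choice of $u$.

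Let $T$ consist of the elements of $M^\lambda$ and two new elements, on and off. Its facts are $\mathit{On}(\text{on})$, the facts $R'(\bar x,\text{on})$ for $R(\bar x)\in M^\lambda$, and the facts $R'(\bar x,\text{off})$ for all tuples $\bar x$ over $M^\lambda$. Then $Q(\mathrm{Sel}\,T)=Q(M^\lambda)=0$.

Let $I$ consist of $Z$, tags $g_0,\dots,g_t$, and the pairs $(x,y)$ with $x$ an element of $M$ outside $Z$ and $y$ a vertex in layer $\lambda(x)$. Thus $|I|=O(N)$. The pair $(x,y)$ is owned by $i$ if $y$ is an inner vertex of path $i$. Put $\gamma=\{\mathit{On}(g_j):1\le j\le t\}$.

The database $A_z$ contains $\mathit{On}(g_0)$ and the following tagged copies of each fact $\varphi$ of $M$. Arguments in $Z$ are left unchanged throughout.

- If all arguments of $\varphi$ lie in $Z$, include $\varphi$ with tag $g_0$.
- If its arguments outside $Z$ occupy one level, include a copy for each vertex $y$ in that layer. Replace each such argument $x$ by $(x,y)$, and use tag $g_0$.
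- If they occupy two levels, include a copy for each present link $yy'$ between those layers. Replace $x$ by $(x,y)$ or $(x,y')$ according to its level, and use tag $g_j$ if $yy'$ is link $j$ of its path.

If $\mathrm{conn}_G(z)=1$, a path through the layers gives a homomorphism $M\to\mathrm{Sel}(A_z\cup\gamma)$. This is (M1).

A $z$-colouring gives a map $I\to T$. It fixes $Z$, sends $g_0$ to on, sends each switch to its position, and sends $(x,y)$ to the copy of $x$ on the side of $y$. That copy exists because the source is left and the target is right. In each tagged fact of $A_z$, either the tag goes to off or all arguments go into one part of $M^\lambda$. So the map is a homomorphism, and Lemma 4.1 gives (M2). ∎

**Proof of Theorem 6.1.** Suppose that $Q\circ\mathrm{Sel}$ has a non-recursive derivative, and take $\ell$ from Lemma C.1. Let $Q(D)=1$. Unfolding a Datalog derivation gives a database $M_0\to D$ with $Q(M_0)=1$ and treewidth at most $w$, where $w$ depends only on the program (see [ADK06]). So the Gaifman graph of $M_0$ is contained in a linearly ordered graph $H$ in which the earlier neighbours of each vertex form a clique of size at most $w$.

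Say that $x$ *sees* $y$ if some path from $x$ to $y$ in $H$, of length less than $\ell$, has $y$ as its least vertex. On a shortest such path no inner vertex exceeds both its neighbours, since those neighbours would then be adjacent. The path is therefore decreasing. Hence each vertex sees at most $m=1+w+\dots+w^{\ell-1}$ vertices.

We now transform $M_0$ in rounds. We maintain a database $M$ with $Q(M)=1$, a homomorphism $\pi:M\to M_0$, and a set $Z$ of elements. A *piece* is a component of the Gaifman graph of $M$ with $Z$ removed, and $\pi$ will be injective on each piece. Initially $M=M_0$ and $Z=\emptyset$. A round has two steps.

1. While some piece $C$ has diameter at least $\ell$, choose $x\in C$ at distance at least $\ell$ from another element of $C$. Apply Lemma C.1 to the layering $\min(\mathrm{dist}_C(x,\cdot),\ell)$ outside the complement of $C$. This replaces $C$ by copies of two proper subsets of it, with no facts between the copies. The sum of $3^{|C|}$ over all pieces decreases, so this step terminates.
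2. From each piece, move the element with the least $\pi$-image into $Z$.

Consider a piece at step 2 of round $j$, together with the pieces from which it descends at step 2 of the earlier rounds. Their images form a chain $C_1\supset\dots\supset C_j$. Each $C_i$ induces a connected subgraph of $H$ of diameter less than $\ell$, and their least elements are distinct. An element of $C_j$ sees all $j$ of them, so $j\le m$. Thus every element lies in $Z$ after at most $m$ rounds.

Make the element removed from a piece a child of the element removed from its parent piece in the previous round. This arranges the final $M$ in a forest with at most $m$ levels. Adjacent elements lie on a common branch: when the first of them was removed, the second, or the element of which it is a copy, lay in the same piece.

Nesting quantifiers along this forest gives a primitive positive sentence of quantifier rank at most $m$, which holds in a database exactly when $M$ maps into it. The sentence holds in $D$, and it implies $Q$. Up to equivalence there are only finitely many sentences of this rank, and $m$ does not depend on $D$. So $Q$ is a finite disjunction of primitive positive sentences, which means that it is bounded. ∎
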